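\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newcommand\BB{\mathcal{B}}
\newcommand\DD{\mathcal{D}}
\newcommand\KK{\mathcal{K}}
\newcommand\Sq{\mathcal{S}}
\newcommand\CC{\mathbb{C}}
\newcommand\Hb{\mathbb{H}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\def\e{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\begin{document}

\title[Density Theorems Beyond the Weil Bound]{Density Theorems for Exceptional Eigenvalues Beyond the Weil Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Selberg eigenvalue conjecture, Ramanujan conjecture, Weil representation}
\subjclass[2020]{11F72 (primary); 11F27, 11L05 (secondary)}

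\begin{abstract}
The Weil bound for Kloosterman sums shows that $O(q^{1-4\alpha+\e})$ Maa\ss{} cusp forms of level $q$ and real nebentypus have Laplacian eigenvalue at most $1/4-\alpha^2$. For primitive quadratic nebentypus, we replace the exponent $4$ by $6$ on average over the level, and we obtain the exponent $5$ for exceptional Hecke eigenvalues. The proof rests on Poisson summation in the index of a Weil representation. We also pass the Weil exponent for every principal congruence subgroup when $\alpha$ is close to $7/64$ and eigenvalues are counted without multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be an even Dirichlet character modulo $q$, and let $\BB(q,\chi)$ be an orthogonal basis of Hecke eigenforms for the space of Maa\ss{} cusp forms of weight $0$, level $\Gamma_0(q)$, and nebentypus $\chi$. We write $\lambda_f=1/4+t_f^2$ for the Laplacian eigenvalue of $f\in\BB(q,\chi)$ and $\lambda_f(n)$ for its Hecke eigenvalues. We set $\theta_f=|\Im t_f|$, and for a prime $p\nmid q$ we define $\theta_f(p)\geq 0$ by requiring the Satake parameters of $f$ at $p$ to have absolute values $p^{\pm\theta_f(p)}$. The Selberg and Ramanujan conjectures assert that these numbers vanish. Kim and Sarnak \cite[Appendix 2]{Kim} have shown that they are at most $7/64$.

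A density theorem bounds the number of forms that violate these conjectures by a given amount. Following work of Huxley \cite{Hux} and Sarnak \cite{Sar}, it is known that
\begin{equation}\label{Weilexponent}
\#\{f\in\BB(q,\chi):\theta_f\geq\alpha\}\ll_{\e}q^{1-4\alpha+\e}
\end{equation}
whenever $\chi$ is real. This is due to Iwaniec \cite{Iwa90} for principal $\chi$ and to Humphries \cite[Theorem 1.5]{Hum} in general. Humphries also treats Hecke eigenvalues, complex characters, and the groups $\Gamma_1(q)$ and $\Gamma(q)$. The exponent $4$ is what results from applying the Weil bound to each Kloosterman sum in the Kuznetsov formula. Accordingly, $1-4\alpha$ vanishes at $\alpha=1/4$, which corresponds to Selberg's bound $\lambda_f\geq 3/16$. A larger exponent requires cancellation between Kloosterman sums of different moduli.

\subsection{Results}

Let $\DD(Q)$ be the set of fundamental discriminants $D$ with $1<D\leq Q$, and let $\chi_D=\left(\frac{D}{\cdot}\right)$. Our main result is the following.

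\begin{theorem}\label{Laplacethm}
For $0<\alpha<1/2$, we have that
\[\sum_{D\in\DD(Q)}\#\{f\in\BB(D,\chi_D):\theta_f\geq\alpha\}\ll_{\alpha,\e}Q^{2-6\alpha+\e}.\]
\end{theorem}

In particular, for every $\delta>0$, the left-hand side of \eqref{Weilexponent} with $(q,\chi)=(D,\chi_D)$ is at most $D^{1-6\alpha+\delta}$ for almost all positive fundamental discriminants $D$, and for almost all primes $D\equiv 1\pmod 4$. At $\alpha=7/64$, the power of the level drops from $9/16$ to $11/32$. The proof does not use the Kim--Sarnak bound.

\begin{theorem}\label{Heckethm}
For $0<\alpha<1/2$, $T\geq 1$, and any odd prime $p$, we have that
\[\sum_{\substack{D\in\DD(Q)\\ p\nmid D}}\#\{f\in\BB(D,\chi_D):|t_f|\leq T,\ \theta_f(p)\geq\alpha\}\ll_{p,T,\e}Q^{2-5\alpha+\e}.\]
\end{theorem}

To our knowledge, these are the first density theorems for $\GL_2$ with an exponent larger than $4$. Averaging over the level is known to improve large sieve inequalities for the exceptional spectrum; see Deshouillers and Iwaniec \cite[Theorems 6 and 7]{DI} and Pascadi \cite{Pas}. As Lichtman and Pascadi point out \cite[Section 1]{LP}, those techniques do not seem to improve density theorems.

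Our last result holds for every level, though it is new only for $\alpha$ in a short range.

\begin{theorem}\label{Gammathm}
Let $0<\alpha<1/8$. The number of distinct Laplacian eigenvalues $\lambda\leq 1/4-\alpha^2$ of Maa\ss{} cusp forms of weight $0$ for $\Gamma(q)$ is
\[\ll_{\alpha,\e}q^{\frac{25(1-8\alpha)}{16\alpha}-1+\e}.\]
\end{theorem}

Each such eigenvalue has multiplicity $\gg q^{1-\e}$ by twisting, so \cite[Theorem 1.5]{Hum} gives the bound $q^{2-8\alpha+\e}$ for this count. Theorem \ref{Gammathm} is stronger when $\alpha>0.1067$, and at $\alpha=7/64$ it replaces $q^{9/8}$ by $q^{11/14}$. It is a short deduction from the density theorem of Lichtman and Pascadi \cite{LP} for $\GL_5$. They note that a direct application to symmetric fourth powers does not improve on \cite{Hum}; we gain by adding in all twists modulo $q$.

We should be clear about what is not proved. We do not improve the exponent $7/64$, and we do not improve \eqref{Weilexponent} itself for an individual level or for principal nebentypus.

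\subsection{Idea of Proof}

Suppose for simplicity that $D\asymp Q$ is prime. By Rankin's trick, Theorem \ref{Laplacethm} follows if $\sum_f X^{2\theta_f}$, taken over exceptional $f$, is $O(Q^{1+\e})$ on average for $X=Q^3$. The Kloosterman sums that arise have moduli $Dc$ with $c\ll Q^2$. As $\chi_D$ is quadratic, the factor modulo $D$ is a Sali\'{e} sum and can be evaluated. After additive and quadratic reciprocity, the whole sum is essentially a periodic function of $D$ modulo $c$. Its Fourier transform at the frequency $h$ is essentially
\[\Big(\frac{h}{c}\Big)S(h,\pm1;c),\]
and only $|h|\ll c/Q$ matters. Applying the Weil bound at this point gives the exponent $5$. For each $h$, however, the sum over $c$ is again a sum of Kloosterman sums with quadratic nebentypus, now of level about $|h|$. The moduli are as large as the square of this level, so there is further cancellation, and this gives the exponent $6$. Averaging Sali\'{e} sums over the level goes back to Iwaniec \cite{Iwa87}, in a different setting.

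Poisson summation requires a nonnegative quantity that is defined for every integer, squarefree or not, and that has a uniform expansion at every modulus $c$. We take the squared norm of a Poincar\'{e} series for the Weil representation of the quadratic form $mx^2-y^2$. The index $m$ then enters the exponential sums linearly, and their Fourier transform in $m$ is immediate.

Throughout, $e(x)=e^{2\pi ix}$, $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $\varpi_c=\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)$, $\Gamma=\SL_2(\Z)$, and $U=\{n(x):x\in\Z\}$. We let $\Sq$ be the set of positive integers whose odd part is squarefull; it has $O(\sqrt{x})$ elements up to $x$.

\section{Poincar\'{e} Series for the Weil Representation}

For $m\geq 1$, let $A_m=\Z/2m\Z\times\Z/2\Z$, with quadratic form $\mathsf{q}(x,y)=x^2/4m-y^2/4$ modulo $1$ and associated bilinear form $\mathsf{b}$. This is the discriminant form of the even lattice $(\Z^2,mx^2-y^2)$, which has signature $(1,1)$. The Weil representation $\omega_m$ is the unitary representation of $\Gamma$ on $\CC[A_m]$, with orthonormal basis $(\mathfrak{e}_{\mu})$, for which
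\[\omega_m(n(1))\mathfrak{e}_{\mu}=e(\mathsf{q}(\mu))\mathfrak{e}_{\mu},\qquad \omega_m(\varpi_1)\mathfrak{e}_{\mu}=\frac{1}{\sqrt{4m}}\sum_{\nu\in A_m}e(-\mathsf{b}(\mu,\nu))\mathfrak{e}_{\nu}.\]
It satisfies $\omega_m(-I)\mathfrak{e}_{\mu}=\mathfrak{e}_{-\mu}$, and $\omega_m(\gamma)\mathfrak{e}_0=\left(\frac{4m}{d}\right)\mathfrak{e}_0$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(4m)$; see \cite{Sch}.

For $(a,c)=1$, define the normalised Gauss sum
\[g(a,c)=\frac{1}{\sqrt{c}}\sum_{y\bmod c}e\Big(-\frac{ay^2}{c}\Big).\]
Let $r\geq 1$, $\mu=(r,0)$, and $\ell=r^2/4m$. Shintani's formula for the matrix coefficients of $\omega_m$ (\cite[Proposition 1.6]{Shi}, \cite[Proposition 1.1]{Bru}) shows that for $\gamma\in\Gamma$ with $c>0$ and $\eta\in\{\pm1\}$,
\begin{equation}\label{Shintani}
\langle\omega_m(\gamma)\mathfrak{e}_{-\eta\mu},\mathfrak{e}_{\mu}\rangle=\frac{g(a,c)}{\sqrt{4mc}}\,e\Big(\frac{\ell(a+d+2\eta)}{c}\Big)\sum_{x\bmod c}e\Big(\frac{amx^2+(a+\eta)rx}{c}\Big).
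\end{equation}
We therefore define
\[K_{\eta}(m,r;c)=\sum_{a\in(\Z/c\Z)^{\times}}g(a,c)\sum_{x\bmod c}e\Big(\frac{amx^2+(a+\eta)rx}{c}\Big).\]

Fix a real-valued $\beta\in C_c^{\infty}((1,2))$, on which implied constants may depend. For $L\geq1$, let
\[P_{m,r,L}(z)=\sum_{\gamma\in U\backslash\Gamma}\beta(L\Im\gamma z)\,e(\ell\Re\gamma z)\,\omega_m(\gamma)^{-1}\mathfrak{e}_{\mu}.\]
This lies in the Hilbert space of functions $F:\Hb\to\CC[A_m]$ with $F(\gamma z)=\omega_m(\gamma)F(z)$ and $\|F\|^2=\int_{\Gamma\backslash\Hb}|F(z)|^2y^{-2}\,dx\,dy<\infty$. Unfolding gives
\begin{equation}\label{unfold}
\langle F,P_{m,r,L}\rangle=2\int_0^{\infty}\int_0^1\langle F(z),\mathfrak{e}_{\mu}\rangle\, e(-\ell x)\beta(Ly)\,\frac{dx\,dy}{y^2}.
\end{equation}

\begin{lemma}\label{normlemma}
There are smooth functions $J_{\eta}(\kappa,\tau)$ on $\R^2$, depending only on $\beta$ and vanishing for $|\kappa|\geq\sqrt{2}$, such that $J_{\eta}$ and $\partial J_{\eta}/\partial\tau$ are bounded and, for all $m,r\geq1$,
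\[\frac{\|P_{m,r,L}\|^2}{L}=\sum_{\eta=\pm1}\sum_{c=1}^{\infty}\frac{K_{\eta}(m,r;c)}{m^{1/2}c^{3/2}}J_{\eta}\Big(\frac{c}{L},\frac{r^2}{4mc}\Big)+O(1).\]
\end{lemma}

\begin{proof}
Take $F=P_{m,r,L}$ in \eqref{unfold}. The terms $\gamma=\pm I$ contribute $O(L)$. We group the others into pairs of double cosets $\pm U\gamma U$ with $c>0$; for each $c$, these are indexed by $a\in(\Z/c\Z)^{\times}$. Write $\gamma=n(a/c)\varpi_cn(d/c)$ and replace $z$ by $z-d/c$. The double coset of $-\eta\gamma$ then contributes the complex conjugate of
\[2\langle\omega_m(\gamma)\mathfrak{e}_{-\eta\mu},\mathfrak{e}_{\mu}\rangle\,e\Big(-\frac{\ell(a+d)}{c}\Big)\int_{\Hb}\beta(Ly)\beta\Big(\frac{Ly}{c^2|z|^2}\Big)e\Big(\ell x+\frac{\ell x}{c^2|z|^2}\Big)\frac{dx\,dy}{y^2}.\]
As $\|P_{m,r,L}\|^2$ is real, we may drop the conjugation. We insert \eqref{Shintani} and replace $(x,y)$ by $(x/c,y/L)$. This gives the stated formula with
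\[J_{\eta}(\kappa,\tau)=e(2\eta\tau)\int_{\Hb}\beta(y)\beta\Big(\frac{y}{x^2+\kappa^2y^2}\Big)e\Big(\tau x+\frac{\tau x}{x^2+\kappa^2y^2}\Big)\frac{dx\,dy}{y^2}.\]
The integrand is supported where $1\leq y\leq2$ and $1/2\leq x^2+\kappa^2y^2\leq2$, and the properties of $J_{\eta}$ follow.
\end{proof}

\section{Bounds for Sums over Newforms}

Each fundamental discriminant $D>1$ equals $m$ or $4m$ for a unique squarefree $m>1$, and $m$ determines $D$. Since $\chi_D$ is primitive, $\BB(D,\chi_D)$ consists of newforms. We move these into the Weil representation by induction, as in \cite{BB,Sch}. Let
\[\check{\beta}(t,u)=\int_1^2K_{it}(2\pi uy)\beta(y)y^{-3/2}\,dy,\]
where $K_{it}$ is the Bessel function.

\begin{proposition}\label{Besselprop}
With $D$ and $m$ as above and $(r,2m)=1$, we have that
\[\sum_{\substack{f\in\BB(D,\chi_D)\\|t_f|\leq T}}|\lambda_f(r^2)|^2\Big|\check{\beta}\Big(t_f,\frac{r^2}{4mL}\Big)\Big|^2\ll_{T,\e}m^{1+\e}\frac{\|P_{m,r,L}\|^2}{L}.\]
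\end{proposition}

\begin{proof}
Let $q=4m$, and let $\chi=\left(\frac{4m}{\cdot}\right)$, which is induced by $\chi_D$. Let $V$ be the representation of $\Gamma$ induced from the character $\chi$ of $\Gamma_0(q)$, with norm given by $\|\phi\|^2=\sum_{\gamma\in\Gamma_0(q)\backslash\Gamma}|\phi(\gamma)|^2$. The map
\[\Theta:V\to\CC[A_m],\qquad\Theta\phi=\sum_{\gamma\in\Gamma_0(q)\backslash\Gamma}\phi(\gamma)\omega_m(\gamma)^{-1}\mathfrak{e}_0,\]
is $\Gamma$-equivariant, and $\Theta^{\ast}\Theta$ has trace $[\Gamma:\Gamma_0(q)]\ll m^{1+\e}$. The representation $V$ is a tensor product over the primes dividing $q$. Its factor at an odd prime $p$ is induced from a nontrivial character of the Borel subgroup of $\SL_2(\Z/p\Z)$, so it has no invariant vector. By Frobenius's bound, each of its constituents has dimension at least $(p-1)/2$. Hence every eigenspace of $\Theta^{\ast}\Theta$ has dimension $\gg m^{1-\e}$, and so $\|\Theta\|\ll m^{\e}$.

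For a cusp form $f$ of level $q$ and nebentypus $\chi$, the form $f^{\ast}(z)=f(-1/qz)$ has the same level, nebentypus, and norm, because $\chi$ is real. Define
\[F_f(z)=\sum_{\gamma\in\Gamma_0(q)\backslash\Gamma}f^{\ast}(\gamma z)\omega_m(\gamma)^{-1}\mathfrak{e}_0.\]
Then $\|F_f\|\leq\|\Theta\|\,\|f\|$, where $\|f\|$ is the norm on $\Gamma_0(q)\backslash\Hb$. Normalising each $f\in\BB(D,\chi_D)$ so that $\|f\|=1$, we deduce from Bessel's inequality that
\begin{equation}\label{Bessel}
\sum_{f\in\BB(D,\chi_D)}|\langle F_f,P_{m,r,L}\rangle|^2\ll m^{\e}\|P_{m,r,L}\|^2.
\end{equation}

By \eqref{unfold}, we need the coefficient of $e(r^2x/q)$ in $\langle F_f(z),\mathfrak{e}_{\mu}\rangle$. Suppose that a prime $p$ divides both $q$ and the lower left entry of $\gamma$. Then $\gamma n(q/p)\gamma^{-1}\in\Gamma_1(q)$, so $f^{\ast}(\gamma z)$ has period $q/p$, and it does not contribute as $(r,q)=1$. The remaining cosets are represented by $\varpi_1n(j)$ with $j$ modulo $q$, and their terms add up to
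\[\frac{1}{\sqrt{q}}\sum_{j\bmod q}e\Big(-\frac{jr^2}{q}\Big)f\Big(\frac{z+j}{q}\Big).\]
For $k\geq1$, the $k$-th term of the Fourier expansion of $f$ is $2\rho_f(1)\lambda_f(k)\sqrt{y}K_{it_f}(2\pi ky)e(kx)$. It follows that
\[\langle F_f,P_{m,r,L}\rangle=4\sqrt{L}\,\rho_f(1)\lambda_f(r^2)\,\check{\beta}\Big(t_f,\frac{r^2}{qL}\Big).\]
Finally, $|\rho_f(1)|^2\gg_{T,\e}q^{-1-\e}$ for $|t_f|\leq T$ by \cite[Corollary 4.3]{Hum}, and the result follows from \eqref{Bessel}.
\end{proof}

\section{Bounds for Smooth Sums of Kloosterman Sums}

For a character $\psi$ whose modulus divides $c$, let
\[S_{\psi}(M_1,M_2;c)=\sum_{d\in(\Z/c\Z)^{\times}}\psi(d)e\Big(\frac{M_1\overline{d}+M_2d}{c}\Big),\]
and omit $\psi$ when it is trivial. For real $\psi$, we have the Weil bound
\begin{equation}\label{Weil}
S_{\psi}(M,M;c)\ll_{\e}(M,c)^{1/2}c^{1/2+\e};
\end{equation}
this follows from \cite[Lemma 5.4]{Hum} after removing common factors at each prime.

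The next lemma bounds a smooth sum of Kloosterman sums in terms of two diagonal sums. Inequalities of this kind are usually derived from the Kuznetsov formula \cite{DI}. The form used here, in which the length is split freely between the two factors, is modelled on work of Grimmelt and Merikoski \cite{GM}. We give a direct proof, which treats all signs and both parities of $\psi$ at once.

\begin{lemma}\label{Kloostermanlemma}
Let $u,w\geq1$ be coprime, let $\psi$ be a real character modulo $w$, and let $M_1,M_2$ be nonzero integers. Suppose that $C_j\geq|M_j|$ and $C_1C_2=wC^2$ with $C>0$. Then for $\phi$ smooth and supported in $[1/2,2]$,
\[\sum_{\substack{c\equiv0\bmod u\\(c,w)=1}}\psi(c)\frac{S(M_1\overline{w},M_2;c)}{c}\phi\Big(\frac{c}{C}\Big)\ll\|\phi\|_{C^5}\sqrt{w\KK_1\KK_2},\]
where
\[\KK_j=1+\sum_{\substack{1\leq c\leq17C_j\\c\equiv0\bmod uw}}\frac{|S_{\psi}(M_j,M_j;c)|}{c}.\]
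\end{lemma}

\begin{proof}
For $g\in G=\SL_2(\R)$, let $v(g)\in\R^2$ be the bottom row of $g$ and let $x(g)=\Re(gi)$. Then $dg=dx\,dv$ is a Haar measure. Let $B_1=[\frac14,4]\times[-\frac18,\frac18]$ and $B_2=[-\frac18,\frac18]\times[\frac14,4]$, and let $F_j$ be measurable, supported in $B_j$, and bounded by $1$. We set
\[f_j(g)=e(M_jx(g))F_j\Big(\frac{v(g)}{\sqrt{C_j}}\Big),\qquad P_j(g)=\sum_{\gamma\in U\backslash\Gamma_0(uw)}\psi(\gamma)f_j(\gamma g),\]
where $\psi(\gamma)=\psi(d)$. For $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ with $c\neq0$, the Bruhat decomposition gives
\[\int_Gf_j(\sigma g)\overline{f_k(g)}\,dg=e\Big(\frac{M_ja+M_kd}{c}\Big)I_{jk}(c),\qquad I_{jk}(c)=\int_Gf_j(\varpi_cg)\overline{f_k(g)}\,dg.\]
Write $v(\varpi_cg)=\sqrt{C_j}\,\xi$, $v(g)=\sqrt{C_k}\,\zeta$, and $\tau=\xi\cdot\zeta$. The matrix with rows $\xi,\zeta$ has determinant $\Delta=c/\sqrt{C_jC_k}$, so $\xi$ is determined by $\Delta$, $\tau$, and $\zeta$. Moreover, $x(g)=\tau/(\Delta C_k|\zeta|^2)$ and $x(\varpi_cg)=-\tau/(\Delta C_j|\xi|^2)$. Thus
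\begin{equation}\label{orbital}
I_{jk}(c)=\frac{1}{|\Delta|}\int_{\R^2}\int_{\R}F_j(\xi)\overline{F_k(\zeta)}\,e\bigg(-\frac{\tau}{\Delta}\Big(\frac{M_j}{C_j|\xi|^2}+\frac{M_k}{C_k|\zeta|^2}\Big)\bigg)\frac{d\tau\,d\zeta}{|\zeta|^2}.
\end{equation}
This is $O(1/|\Delta|)$, and it vanishes for $|\Delta|>17$. By unfolding, the norm of $P_j$ on $\Gamma_0(uw)\backslash G$ therefore satisfies
\begin{equation}\label{Pjnorm}
\|P_j\|^2\ll C_j\KK_j.
\end{equation}

The matrices
\[\sigma=\begin{pmatrix}a\sqrt{w}&b/\sqrt{w}\\c\sqrt{w}&d\sqrt{w}\end{pmatrix},\qquad a,b,c,d\in\Z,\quad u\mid c,\quad adw-bc=1,\]
form a coset $\Gamma_0(uw)W$, where $W$ is an Atkin--Lehner element. We have $\psi(\sigma W^{-1})=\pm\psi(c)$ with a sign depending only on $W$. As $W$ normalises $\Gamma_0(uw)$ and $\psi$ is real, the function $P_1(Wg)$ has the same norm and transformation law as $P_1$. We unfold its inner product with $P_2$. Only terms with $c>0$ survive, since $\Delta>0$ on $B_1\times B_2$. The Cauchy--Schwarz inequality and \eqref{Pjnorm} now give
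\begin{equation}\label{CS}
\sum_{\substack{c\geq1,\ u\mid c\\(c,w)=1}}\psi(c)S(M_1\overline{w},M_2;c)I_{12}(c\sqrt{w})\ll C\sqrt{w\KK_1\KK_2},
\end{equation}
and here $\Delta=c/C$.

Let $\Phi(\xi,\zeta)$ be smooth and supported in $B_1\times B_2$. By Fourier inversion on $\R^4$, the bound \eqref{CS} remains true, with an additional factor $\|\Phi\|_{C^5}$, when $F_1(\xi)\overline{F_2(\zeta)}$ is replaced by $\Phi(\xi,\zeta)$ in \eqref{orbital}. Fix one such function $\Phi_0\geq0$ that is positive at $((\Delta,0),(0,1))$ for all $\Delta\in[1/2,2]$. Then $j(\Delta)=\iint\Phi_0\,|\zeta|^{-2}\,d\tau\,d\zeta$ is smooth and positive on $[1/2,2]$. We take $\Phi$ to be $\Phi_0\,\phi(\Delta)/j(\Delta)$ times the complex conjugate of the exponential in \eqref{orbital}. Then $\|\Phi\|_{C^5}\ll\|\phi\|_{C^5}$ because $|M_j|\leq C_j$, and $I_{12}(c\sqrt{w})$ becomes $(C/c)\phi(c/C)$.
\end{proof}

\section{Bounds for the Dual Sums}

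We fix $\eta$ and suppress it from the notation where convenient. Directly from the definition,
\begin{equation}\label{Fourier}
K_{\eta}(m,r;c)=\sum_{h\bmod c}R(h,r;c)e\Big(\frac{hm}{c}\Big),
\end{equation}
where $R=R_1$ and, for $(b,c)=1$,
\[R_b(h,r;c)=\sum_{\substack{a\in(\Z/c\Z)^{\times},\ x\bmod c\\ax^2\equiv h\bmod c}}g(ab,c)\,e\Big(\frac{\overline{b}(a+\eta)rx}{c}\Big).\]

We recall some classical facts on Gauss sums. We have $|g(a,c)|\leq\sqrt{2}$ and $g(ab^2,c)=g(a,c)$. For odd $c$, we have $g(a,c)=\epsilon_c\left(\frac{-a}{c}\right)$, where $\epsilon_c\in\{1,i\}$ depends on $c$ modulo $4$. For $c\equiv2\pmod4$, we have $g(a,c)=0$. For $4\mid c$, the sum $g(a,c)$ is $\big(\frac{c}{|a|}\big)$ times a factor depending only on $a$. The value $g(a,2^k)$ depends only on $k$ and on $a$ modulo $8$. Finally, $g(a,c_1c_2)=g(ac_2,c_1)g(ac_1,c_2)$ for coprime $c_1,c_2$, so that
\begin{equation}\label{CRT}
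R_b(h,r;c_1c_2)=R_{bc_2}(h,r;c_1)R_{bc_1}(h,r;c_2).
\end{equation}

\begin{lemma}\label{locallemma}
Suppose that $(br,c)=1$.
\begin{enumerate}
\item If $(h,c)=1$, then $R_b(h,r;c)=g(bh,c)S(\overline{b}rh,\eta\overline{b}r;c)$.
\item If $c=p^k$, $p\mid h$, and $c\nmid4h$, then $R_b(h,r;c)=0$.
\item If $c=p^k$ is odd and $c\mid h$, then $R_b(h,r;c)=\left(\frac{b}{c}\right)R_1(h,r;c)$. This has absolute value at most $c$, and it vanishes if $k=1$.
\item If $c=2^k$ and $c\mid4h$, then $R_b(h,r;c)$ depends on $b$ only modulo $8$ and has absolute value at most $6c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $x$ is a unit and $a=h\overline{x}^2$, which gives the formula.

In (2), the sum is empty unless $p^{2j}\parallel h$ for some $j\geq1$, and then $p^j\parallel x$. We have $k-2j\geq1$, and $k-2j\geq3$ if $p=2$. So adding $p^{k-2j}$ to $a$ preserves both the congruence and $g(ab,c)$, while it multiplies the exponential by a primitive $p^j$-th root of unity. The sum over $a$ therefore vanishes.

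In (3) and (4), we have $b^2h\equiv h\pmod c$. Replacing $x$ by $bx$ thus removes $\overline{b}$ from the exponential, and the dependence on $b$ is that of $g(ab,c)$. In (3), $x$ runs over the multiples of $p^{\lceil k/2\rceil}$. The sum over $x$ is $p^{\lfloor k/2\rfloor}$ if $a\equiv-\eta\pmod{p^{\lfloor k/2\rfloor}}$ and is zero otherwise, which gives the bound. When $k=1$, we are left with a multiple of $\sum_a\left(\frac{a}{p}\right)=0$. In (4), the bound is trivial for $k\leq2$. For $k\geq3$, the congruence forces $2^{k-2}\mid x^2$, so that it depends on $a$ only modulo $4$. Summing over $a$ in a class modulo $8$ then gives zero unless $2^{k-3}\mid x$, and this leaves at most eight values of $x$.
\end{proof}

\begin{corollary}\label{pointwise}
Let $r$ be either $1$ or a power of an odd prime, and let $c_r=(c,r^{\infty})$. Then
\[R(h,r;c)\ll_{\e}c^{1/2+\e}(h,c)^{1/2}c_r^{1/2}.\]
Moreover, $R(0,r;c)=0$ unless $c/c_r\in\Sq$.
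\end{corollary}

\begin{proof}
We use \eqref{CRT}. At primes not dividing $r$, we apply Lemma \ref{locallemma} and the Weil bound. At a prime $p\mid r$, we use the fact that at most $p^k(h,p^k)^{1/2}$ pairs $(a,x)$ with $p\nmid a$ satisfy $ax^2\equiv h\pmod{p^k}$.
\end{proof}

We now exhibit cancellation in the sum over $c$. For $h\neq0$, write $|h|=h_1s$, where $h_1$ is the product of the odd primes that divide $h$ exactly once. Then $s\in\Sq$.

\begin{proposition}\label{dualprop}
For $0<|h|\leq C^2$ and $\phi$ smooth and supported in $[1/2,2]$,
\[\sum_{c=1}^{\infty}\frac{R(h,1;c)}{c}\phi\Big(\frac{c}{C}\Big)\ll_{\e}\|\phi\|_{C^5}\,C^{\e}\big(|h|^{1/2}s^{1/4}+C^{1/2}h_1^{-3/4}\big).\]
\end{proposition}

\begin{proof}
Write $c=c_0c'$ with $c_0\mid h^{\infty}$ and $(c',h)=1$. By \eqref{CRT} and Lemma \ref{locallemma},
\[R(h,1;c)=\Omega(c')S(h\overline{c_0}^2,\eta;c'),\qquad\Omega(c')=R_{c'}(h,1;c_0)\,g(c_0h,c')\ll c_0,\]
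and this vanishes unless $c_0\mid4h$ and $(c_0,h_1)=1$. We fix one of the $O(C^{\e})$ possible values of $c_0$. Terms with $c'\equiv2\pmod4$ vanish. The others fall into two ranges of the form $u\mid c'$, $(c',w)=1$, namely
\[(u,w)=(1,16|h|)\qquad\text{and, for odd $h$ only,}\qquad(u,w)=(4,|h|).\]
Let $h'$ be the odd part of $|h|$. By Lemma \ref{locallemma} and quadratic reciprocity, $\Omega(c')\big(\frac{c'}{h'}\big)$ has period $8$ in the first range and is constant in the second. Indeed, the Jacobi symbol modulo the odd part of $c_0$ occurs in both factors of $\Omega$ and cancels. So in each range, $\Omega/c_0$ is a linear combination, with bounded coefficients, of at most four real characters $\psi$ modulo $w$. Each of these is ramified at every prime dividing $h_1$.

Let $M=hw/c_0^2$. This is an integer with $|M|\leq16h^2$, and $M=h_1^2M_0$ with $(M_0,h_1)=1$. The Kloosterman sum above equals $S(M\overline{w},\eta;c')$. We apply Lemma \ref{Kloostermanlemma} with $M_1=M$, $M_2=\eta$, with $C/c_0$ in place of $C$, and with
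\[C_1=\max\Big\{|M|,\frac{wC^2}{c_0^2h^2}\Big\}\ll h^2+\frac{C^2}{|h|},\qquad C_2=\frac{wC^2}{c_0^2C_1}.\]
Since $|h|\leq C^2$, we have $1\leq C_2\leq h^2$. As $N=uw\asymp|h|$, the bound \eqref{Weil} gives $\KK_2\ll C^{\e}$.

To bound $\KK_1$, let $N\mid c$ and $p\mid h_1$. If $p^3\nmid c$, then the factor of $S_{\psi}(M,M;c)$ at $p$ is a complete sum of a nontrivial character, because $p^2\mid M$, and so it vanishes. Hence only moduli $c=h_1^2Nk$ contribute. For these, $(M,c)\leq16h_1^2s\,(M_0,k)$. By \eqref{Weil},
\[\KK_1\ll1+C^{\e}\Big(\frac{s}{N}\Big)^{1/2}\sum_{k\leq17C_1/(h_1^2N)}\frac{(M_0,k)^{1/2}}{k^{1/2}}\ll C^{\e}\Big(1+\frac{(sC_1)^{1/2}}{h_1|h|}\Big).\]
Thus $\KK_1\ll C^{\e}s^{1/2}(1+Ch_1^{-1}|h|^{-3/2})$, and $\sqrt{w\KK_1\KK_2}$ satisfies the required bound.
\end{proof}

\section{Exceptional Laplacian Eigenvalues}

Fix a smooth function $V\geq0$ that is supported in $[1/2,3]$ and is at least $1$ on $[1,2]$. By positivity and Lemma \ref{normlemma}, for $Q\geq1$,
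\begin{equation}\label{start}
\sum_{Q<m\leq2Q}\frac{\|P_{m,r,L}\|^2}{L}\leq\sum_{\eta=\pm1}\sum_{c\leq2L}\frac{1}{c^{3/2}}\sum_{m=1}^{\infty}K_{\eta}(m,r;c)W_c(m)+O(Q),
\end{equation}
where
\[W_c(t)=t^{-1/2}\,V\Big(\frac{t}{Q}\Big)J_{\eta}\Big(\frac{c}{L},\frac{r^2}{4tc}\Big).\]

\begin{proposition}\label{meanprop}
For $L=Q^2$, we have that $\sum_{Q<m\leq2Q}\|P_{m,1,L}\|^2\ll_{\e}LQ^{1+\e}$.
\end{proposition}

\begin{proof}
By \eqref{Fourier} and Poisson summation, the sum over $m$ on the right-hand side of \eqref{start} is
\[\sum_{h\in\Z}R(h,1;c)\int_0^{\infty}W_c(t)e\Big(\frac{ht}{c}\Big)\,dt.\]
By Corollary \ref{pointwise}, the terms with $h=0$ contribute at most a constant multiple of
\[Q^{1/2}\sum_{c\leq2L,\ c\in\Sq}c^{-1/2+\e}\ll Q^{1/2+3\e}.\]

For the other terms, we insert a smooth partition of unity $1=\sum_CV_0(c/C)$, where $V_0$ is supported in $[1/2,2]$ and $C$ runs over the powers of two with $1\leq C\leq4L$. Each $C$ contributes
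\begin{equation}\label{dyadic}
\Big(\frac{Q}{C}\Big)^{1/2}\sum_{h\neq0}\sum_{c=1}^{\infty}\frac{R(h,1;c)}{c}\phi_h\Big(\frac{c}{C}\Big),
\end{equation}
where
\[\phi_h(x)=\frac{V_0(x)}{\sqrt{x}}\int_0^{\infty}\frac{V(t)}{\sqrt{t}}J_{\eta}\Big(\frac{Cx}{L},\frac{1}{4QCtx}\Big)e\Big(\frac{hQt}{Cx}\Big)\,dt.\]
Both arguments of $J_{\eta}$ are bounded, as are their derivatives in $x$ and $t$. Integration by parts in $t$ thus gives $\|\phi_h\|_{C^5}\ll_A(1+|h|Q/C)^{-A}$ for every $A\geq0$. So we may restrict to $|h|\leq H=CQ^{\e-1}$ with a negligible error. We have
\begin{align*}
\sum_{0<|h|\leq H}|h|^{1/2}s^{1/4}&\ll H^{3/2}\sum_{s\in\Sq}s^{-3/4}\ll H^{3/2},\\
\sum_{0<|h|\leq H}h_1^{-3/4}&\ll\sum_{h_1\geq1}h_1^{-3/4}\Big(\frac{H}{h_1}\Big)^{1/2}\ll H^{1/2}.
\end{align*}
Proposition \ref{dualprop} now shows that \eqref{dyadic} is
\[\ll C^{\e}\Big(\frac{Q}{C}\Big)^{1/2}\big(H^{3/2}+C^{1/2}H^{1/2}\big)\ll Q^{4\e}\Big(\frac{C}{Q}+C^{1/2}\Big)\ll Q^{1+4\e}.\]
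There are $O(\log2Q)$ values of $C$, and $\e$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Laplacethm}]
It suffices to treat those $D$ whose squarefree part $m$ lies in $(Q,2Q]$. We take $\beta$ nonnegative and nonzero, $r=1$, and $L=Q^2$. For $\theta\geq\alpha$ and $0<x\leq4\pi$, we have $K_{\theta}(x)\geq K_{\alpha}(x)\gg_{\alpha}x^{-\alpha}$. Hence
\[\Big|\check{\beta}\Big(t_f,\frac{1}{4mL}\Big)\Big|^2\gg_{\alpha}Q^{6\alpha}\]
whenever $\theta_f\geq\alpha$. By Propositions \ref{Besselprop} and \ref{meanprop}, the number of such $f$ is $O(Q^{2-6\alpha+\e})$.
\end{proof}

\section{Exceptional Hecke Eigenvalues}

When $r$ is large, the function $W_c$ oscillates. We then use Corollary \ref{pointwise} in place of Proposition \ref{dualprop}.

\begin{proof}[Proof of Theorem \ref{Heckethm}]
Again we may suppose that $Q<m\leq2Q$. Let $L=Q^{3/2}$, and let $r$ be the power of $p$ with $Q^{5/4}\leq r<pQ^{5/4}$. We insert \eqref{Fourier} into \eqref{start}. By Corollary \ref{pointwise}, the terms with $h=0$ contribute
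\[\ll Q^{1/2}\sum_{c\leq2L,\ c/c_r\in\Sq}c^{\e}\Big(\frac{c}{c_r}\Big)^{-1/2}\ll Q^{1/2+2\e}.\]
For $c\leq2L$, the total variation of $W_c$ is $\ll Q^{-1/2}(1+r^2/(Qc))\ll_pQ^{-1/2}L/c$. Partial summation gives
\[\sum_{m=1}^{\infty}W_c(m)e\Big(\frac{hm}{c}\Big)\ll_p\frac{L}{Q^{1/2}|h|}\qquad(0<|h|\leq c/2).\]
By Corollary \ref{pointwise}, the terms with $h\neq0$ therefore contribute
\[\ll_p\frac{L^{1+\e}}{Q^{1/2}}\sum_{c\leq2L}\frac{c_r^{1/2}}{c}\sum_{0<|h|\leq c/2}\frac{(h,c)^{1/2}}{|h|}\ll Q^{1+2\e}.\]
So the left-hand side of \eqref{start} is $O(Q^{1+\e})$ for every fixed $\beta$.

The pairs $(t_f,r^2/(4mL))$ with $|t_f|\leq T$ lie in a compact subset of $\CC\times(0,\infty)$ that depends only on $p$ and $T$. No function $y\mapsto K_{it}(2\pi uy)$ vanishes identically on $(1,2)$. By compactness, there are finitely many $\beta$ for which $\sum_{\beta}|\check{\beta}(t,u)|^2\gg_{p,T}1$ on this set. Proposition \ref{Besselprop} now gives
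\[\sum_{\substack{Q<m\leq2Q\\m\text{ squarefree},\ p\nmid m}}\ \sum_{\substack{f\in\BB(D,\chi_D)\\|t_f|\leq T}}|\lambda_f(r^2)|^2\ll_{p,T,\e}Q^{2+\e}.\]
If $\theta=\theta_f(p)\geq\alpha$, then by unitarity the Satake parameters are $\zeta p^{\pm\theta}$ with $|\zeta|=1$. Hence $|\lambda_f(p^k)|=\sum_{j=0}^kp^{(k-2j)\theta}\geq p^{k\alpha}$, and so $|\lambda_f(r^2)|^2\geq r^{4\alpha}\geq Q^{5\alpha}$.
\end{proof}

\section{Exceptional Eigenvalues for \texorpdfstring{$\Gamma(q)$}{Gamma(q)} via Twisting}

We use the following case of \cite[Theorem 1.2]{LP}. Let $0<\theta<1/2$, and let $\mathcal{F}$ be a set of cuspidal automorphic representations of $\GL_n$ over $\mathbb{Q}$ with central characters of finite order. Suppose that each $\Pi\in\mathcal{F}$ is unramified at infinity, with bounded Langlands parameters there, one of which has real part at least $\theta$. If the arithmetic conductors of all $\Pi$ and all $\Pi\times\widetilde{\Pi}'$ with $\Pi,\Pi'\in\mathcal{F}$ are at most $\mathfrak{C}$, then
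\begin{equation}\label{LP}
\#\mathcal{F}\ll_{n,\theta,\e}\mathfrak{C}^{\frac{1-2\theta}{4\theta}+\e}.
\end{equation}
As in \cite[Section 9]{Hum} and \cite{LP}, we enlarge our family by twisting at the ramified primes.

\begin{proof}[Proof of Theorem \ref{Gammathm}]
Let $E$ be the number of eigenvalues in question. By \cite[Section 3.5]{Hum}, each one belongs to a cuspidal representation $\pi$ of $\GL_2$ whose conductor divides $q^2$ and whose central character $\omega$ has finite order and conductor dividing $q$. We choose one such $\pi$ for each eigenvalue. As $\pi_{\infty}$ is not tempered, $\pi$ is not of dihedral, tetrahedral, or octahedral type. So $\Pi=\mathrm{Sym}^4\pi\otimes\omega^{-2}$ is a cuspidal representation of $\GL_5$, compatible with the local Langlands correspondence at every place \cite{Kim,KS,Hen}. It has trivial central character, is unramified at infinity, and has a Langlands parameter there of real part at least $4\alpha$.

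Let $\mathcal{F}$ consist of the twists $\Pi\otimes\chi$, where $\chi$ runs over the even characters modulo $q$. The archimedean component of $\Pi\otimes\chi$ determines the eigenvalue, and its central character is $\chi^5$. Hence $\#\mathcal{F}\gg Eq^{1-\e}$.

Let $p^k\parallel q$ with $k\geq1$. We claim that all slopes of the Weil--Deligne parameter of $\pi_p$ are at most $k-1$. If $\pi_p$ is square-integrable, this follows from its conductor exponent being at most $2k$. If $\pi_p$ is induced from characters $\omega_1,\omega_2$, their conductor exponents satisfy $c(\omega_1)+c(\omega_2)\leq2k$ and $c(\omega_1\omega_2)\leq k$, which forces $c(\omega_1),c(\omega_2)\leq k$. This proves the claim.

The bound on the slopes is preserved by tensor operations and by twisting by $\chi$. So every Rankin--Selberg product of members of $\mathcal{F}$ and their contragredients has conductor exponent at most $25k$ at $p$. We may therefore take $\mathfrak{C}=q^{25}$ and $\theta=4\alpha$ in \eqref{LP}, and the theorem follows.
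\end{proof}

\end{document}
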